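# One-Loop Corrections To Higher Twist Pion Production In Proton-Proton Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete one-loop QCD correction to the high twist subprocess $q_1\bar q_2\to\pi^\pm\gamma$, in closed form and for an arbitrary twist-two pion wave function. Earlier treatments use the Born amplitude, with a frozen or a running coupling. We obtain the hard-scattering kernels from a collinear limit of the known one-loop amplitude for four quarks and a photon. They give the next-to-leading order cross section for an isolated, nearly back-to-back $\pi\gamma$ pair in proton-proton collisions. For the asymptotic wave function, at $90^\circ$ and at the scale $p_T$, the hard cross section is multiplied by $1+2.54\,\alpha_s$. The zero of the Born amplitude is filled, mostly by an absorptive part. The Born cross section depends on a single moment of the wave function. We prove that the one-loop angular distribution determines all the coefficients of any finite Gegenbauer expansion.

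PACS numbers: 12.38.Bx, 13.85.Qk, 14.40.Aq

Keywords: high twist, pion wave function, radiative corrections

## I. INTRODUCTION

The pion wave function, or distribution amplitude, is the nonperturbative input to hard processes in which a pion is formed at short distances [1]. It also enters inclusive reactions, through high twist subprocesses that produce the pion directly, without fragmentation [2]. This mechanism has been studied in photoproduction [3,4] and in hadron collisions [5], and it is part of the physics case for a 22 GeV electron beam at Jefferson Lab [6].

Ahmadov, Boztosun, Muradov, Soylu and Dadashov [7] evaluated the contribution of $q_1\bar q_2\to\pi^\pm\gamma$ to proton-proton collisions for five wave functions. They found it sensitive to this choice and proposed to use it to study the wave function. Their calculation is of lowest order. It was later extended by a Borel summation of running coupling effects [8], by the two-loop running of the coupling [9], and by naive non-abelianization [10]. All these works keep the Born hard-scattering amplitude. In particular, "next-to-leading order" in Ref. [9] refers to the running of $\alpha_s$.

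Complete one-loop kernels are available for the photon-pion transition form factor [11], for deeply virtual meson production [12] and for $\gamma\gamma\to\pi^+\pi^-$ [13]. To our knowledge they have not been given for $q_1\bar q_2\to\pi\gamma$ or for its crossed channels. They are needed for two reasons. First, the Born cross section is proportional to $\alpha_s^2$ at an undetermined scale. Second, at a fixed scale it contains only the inverse moment of the wave function. To go beyond such moments one needs a kernel in which the momentum fraction is entangled with the scattering angle, as Qiu and Yu have stressed for other processes [14].

Here we derive these kernels. The main input is the one-loop amplitude for four quarks and a photon, given by Signer [15] on the basis of Ref. [16]. What we add is its matching onto the pion wave function and the consequences for the cross section.

Section II sets up the high twist cross section. The one-loop kernels are derived and checked in section III, and real emission is included in section IV. In section V we evaluate the correction and establish its dependence on the wave function. Section VI contains our conclusions.

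## II. CONTRIBUTION OF THE HIGH TWIST DIAGRAMS

We neglect all masses and write $\bar x=1-x$. The amplitude for $q_1(k_1)+\bar q_2(k_2)\to\pi(p_\pi)+\gamma$ has the Brodsky-Lepage form [1]

$$M=\int_0^1dx\,\Phi(x,\mu_F^2)\,T_H(x;s,t,u).\tag{2.1}$$

Throughout, $s,t,u$ are the invariants of the subprocess:

$$s=(k_1+k_2)^2,\qquad t=(k_1-p_\pi)^2=-\xi s,\qquad u=(k_2-p_\pi)^2=-\bar\xi s.\tag{2.2}$$

The wave function is defined in the $\overline{\rm MS}$ scheme, and $x$ is the momentum fraction of the quark:

$$\Phi=\sqrt3f_\pi\,x\bar x\sum_{n=0,2,\dots}a_nC_n^{3/2}(2x-1),\qquad I\equiv\int_0^1\frac{dx}{x}\,\Phi=\frac{\sqrt3}{2}f_\pi\sum_na_n .\tag{2.3}$$

Here $a_0=1$ and $f_\pi\simeq92$ MeV. We use $N=3$, $C_F=(N^2-1)/2N$, $\beta_0=11N/3-2n_f/3$ and $a_s=\alpha_s(\mu_R^2)/4\pi$.

Beyond the Born level $M$ has infrared poles associated with the incoming quarks. We shall find that they are those of the quark form factor. In $D=4-2\epsilon$ dimensions,

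$$M=\Gamma_q\hat M,\qquad\Gamma_q=1+a_s\Gamma_q^{(1)},\qquad\Gamma_q^{(1)}=-C_F\Big(\frac{\mu^2}{-s}\Big)^{\epsilon}\Big(\frac2{\epsilon^2}+\frac3\epsilon+8\Big),\tag{2.4}$$

with $\hat M$ finite. The usual factor $c_\Gamma=(4\pi)^\epsilon\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$ is absorbed into $a_s$.

Up to parity there are two helicity amplitudes. The hard cross section built from $\hat M$ is

$$\frac{d\hat\sigma}{dt}=\frac{8\pi^2\alpha_E\alpha_s^2C_F^2}{N^2s^3}\left[\frac{|D_+|^2}{u^2}+\frac{|D_-|^2}{t^2}\right],\tag{2.5}$$

$$\begin{aligned}D_+&=\int_0^1\frac{dx}x\,\Phi(x)\Big\{e_1t\,[1+a_sK_1(x;t,u)]+e_2u\,[1+a_sK_2(x;t,u)]\Big\},\\ D_-&=\int_0^1\frac{dx}x\,\Phi(\bar x)\Big\{e_2u\,[1+a_sK_1(x;u,t)]+e_1t\,[1+a_sK_2(x;u,t)]\Big\}.\end{aligned}\tag{2.6}$$

The charges $e_1,e_2$ are those of the quarks $q_1,q_2$, so $e_1=2/3$ and $e_2=-1/3$ for $\pi^+$. The second line follows from the first by charge conjugation. Our task is to find $K_1$ and $K_2$.

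At the Born level

$$D_+=D_-=(e_1t+e_2u)\,I.\tag{2.7}$$

After crossing, Eq. (2.5) then agrees with Eq. (10) of Ref. [4]. It is four times Eq. (2.14) of Ref. [7], a factor that cancels when wave functions are compared.

## III. CONTRIBUTION OF THE ONE-LOOP DIAGRAMS

We replace the pion by an on-shell, color-singlet quark-antiquark pair of small invariant mass $m$. For $m\to0$ the amplitude factorizes into $T_H$ and the wave function of this pair. Both the amplitude and the wave function of the pair are calculable, so $T_H$ follows by subtraction.

Consider $0\to\bar q_1(1^-)\,\bar q_2(2^-)\,q_2(3^+)\,q_1(4^+)\,\gamma(5^+)$, with $s_{ij}=\langle ij\rangle[ji]$. Project the pair $(4,2)$, and hence also the pair $(1,3)$, onto a color singlet. Up to a phase, the part of the amplitude proportional to $e_1$ is

$$2\sqrt2\,C_F\,g^2e\,e_1\,\tau\,(1+a_s\rho),\qquad\tau=\frac{\langle12\rangle^2}{\langle23\rangle\langle15\rangle\langle45\rangle}.\tag{3.1}$$

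The part proportional to $e_2$ is obtained by $1\leftrightarrow2$, $3\leftrightarrow4$. Diagrams with the photon attached to a quark loop cancel [15].

In the notation of Ref. [15], the projection selects $2C_Fu_A-Nu_1^l-u_B/N+n_fu^{N_F}$ for the helicities $(+,+,+)$. These functions are given there in dimensional reduction. Passing to the 't Hooft-Veltman scheme and the $\overline{\rm MS}$ coupling adds $N/3-2C_F$ to $\rho$ [17].

To state the result we define

$$\chi=\frac{\langle24\rangle\langle13\rangle}{\langle12\rangle\langle34\rangle},\qquad\eta=\frac{\langle25\rangle\langle13\rangle}{\langle12\rangle\langle35\rangle},\qquad w=\frac{\langle15\rangle[45]\langle42\rangle}{\langle12\rangle},\qquad\zeta=1+\frac w{s_{45}},$$

$$\Delta=s_{23}-s_{15},\quad\Delta'=s_{23}-s_{14},\quad v=w+\Delta,\quad\omega=s_{15}-w,\quad\mathcal P_{ij}=\Big(\frac{\mu^2}{-s_{ij}}\Big)^\epsilon,$$

$$F(a,b;c)=-{\rm Li}_2\Big(1-\frac ca\Big)-{\rm Li}_2\Big(1-\frac cb\Big)-\frac12\ln^2\frac ab-\frac{\pi^2}6 .\tag{3.2}$$

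We write $F_{ijk}=F(s_{ij},s_{jk};s_{lm})$, where $l,m$ are the two remaining labels. Every invariant carries $+i0$, and $\ln(a/b)$ means $\ln(-a-i0)-\ln(-b-i0)$. Regrouped by color, the unrenormalized amplitude of Ref. [15] reads

$$\rho=\beta_0\Big(\frac{\mathcal P_{23}}\epsilon+\frac53\Big)+2C_F\,\mathcal U-\frac1N\mathcal W,\tag{3.3}$$

$$\begin{aligned}\mathcal U={}&-\frac{\mathcal P_{13}+\mathcal P_{24}}{\epsilon^2}-\frac{3\mathcal P_{23}}\epsilon-\frac{31}6-\chi^2F_{423}-F_{245}-F_{231}-\eta^2F_{315}\\&-(1-\chi)\ln\frac{s_{23}}{s_{24}}+\Big(\frac{w^2}{2\Delta^2}-\frac{\chi w}\Delta\Big)\ln\frac{s_{15}}{s_{23}}+\frac{v^2}{2s_{23}\Delta}\\&+\frac{\omega(\eta-\chi)}{s_{15}-s_{24}}\ln\frac{s_{15}}{s_{24}}+\frac{\omega\eta}{s_{13}-s_{24}}\ln\frac{s_{13}}{s_{24}},\end{aligned}\tag{3.4}$$

$$\begin{aligned}\mathcal W={}&\mathcal S-\zeta^2F_{415}-\frac73-\frac w\Delta\Big(\frac w\Delta+\zeta\Big)\ln\frac{s_{15}}{s_{23}}+\zeta\Big(\frac{s_{45}\,\omega}{\Delta'^2}-\frac w{\Delta'}\Big)\ln\frac{s_{14}}{s_{23}}-\frac{v^2}{s_{23}\Delta}-\frac{\omega^2}{s_{23}\Delta'},\\ \mathcal S={}&\frac{\mathcal P_{12}+\mathcal P_{34}-\mathcal P_{14}-\mathcal P_{23}}{\epsilon^2}+F_{123}+F_{234}+F_{215}+F_{345}-F_{145}.\end{aligned}\tag{3.5}$$

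The apparent poles at $\langle34\rangle=0$, $\langle35\rangle=0$, $\Delta=0$ and $\Delta'=0$ cancel. For a soft photon the rational part of $\rho$ becomes $13N/9+8/N-10n_f/9$, which is that of the four-quark amplitude [17].

Two collinear limits are needed:

- **Limit 1**, for the $e_1$ term of $D_+$: $(p_1,p_2,p_3,p_4)\to(-k_1,\bar xp_\pi,-k_2,xp_\pi)$.
- **Limit 2**, for the $e_2$ term: $(p_1,p_2,p_3,p_4)\to(\bar xp_\pi,-k_1,xp_\pi,-k_2)$.

Momentum conservation gives the values in Table I. In the two limits $\tau/\sqrt{x\bar x}$ equals $t/(xu\sqrt s)$ and $u/(xu\sqrt s)$ respectively, with a common phase. Including the factor $1/\sqrt{2N}$ for the spin and color state of the pion, we recover Eqs. (2.5) and (2.7).

We introduce the abbreviations

$$X=\ln\frac{\bar x}x,\quad T=\ln\frac ts,\quad Y=\ln\frac us,\quad Z=T-Y,\quad E=\frac{xt}{\bar xu},\quad\Omega(y)=\frac{y^2+\pi^2}2,$$

$$\delta_1=\bar xu-xt,\quad\delta_2=xt-\bar xs,\quad F_1=F(\bar xu,s;xs),\quad F_2=F(\bar xu,\bar xs;xt).\tag{3.6}$$

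In the physical region $T=\ln\xi+i\pi$ and $Y=\ln\bar\xi+i\pi$.

The box functions simplify through ${\rm Li}_2(1-r)+{\rm Li}_2(1-1/r)=-\frac12\ln^2r$ and the reflection formula. In limit 1 we find $F_{234}=0$ and

$$\begin{gathered}F_{245}={\rm Li}_2(\bar x)+\ln x\ln\frac{m^2}s,\qquad F_{315}=-\Omega(Y),\qquad F_{231}=F_1,\\ \mathcal S-F_{415}=2F_1-2{\rm Li}_2(1-E)+(2X+Y)(2T-Y)+2Y\ln x+\frac{\pi^2}3.\end{gathered}\tag{3.7}$$

In limit 2 we find $F_{123}=0$ and

$$\begin{gathered}F_{231}={\rm Li}_2(\bar x)+\ln x\ln\frac{m^2}t,\qquad F_{245}=-\Omega(T),\qquad F_{415}=F_2,\\ \mathcal S=-F_2+2X(\ln\bar x-Y)-2{\rm Li}_2\Big(-\frac{\bar x}x\Big)-\frac{2\pi^2}3.\end{gathered}\tag{3.8}$$

In limit 1 the explicit logarithms in Eq. (3.4) contain $\ln m^2$ with the coefficient $1+s/t+u/t=0$. Hence $\mathcal W$ is independent of $m$ in both limits. The function $\mathcal U$ depends on $m$ only through $-\mathcal P_m/\epsilon^2-\ln x\ln m^2$, where $\mathcal P_m=(\mu^2/(-m^2))^\epsilon$.

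We turn to the wave function of the pair. Chirality is conserved along each quark line, so only the chiral-even twist-two operator, defined along a light-like vector $n$, contributes. We need its one-loop matrix element integrated with a test function $f(x')$.

In Feynman gauge the self-energy and Wilson-line diagrams are scaleless. Only the gluon exchange between the two constituents remains. With Feynman parameters $\alpha,\beta$, and relative to the tree matrix element, its integrand is

$$-2ig^2C_F\,\frac{(2-D)^2k^2/D-2m^2(\bar\alpha\bar\beta-\epsilon\alpha\beta)}{(k^2+\alpha\beta m^2)^3}\,f(\bar\alpha x+\beta\bar x).$$

The loop momentum $k$ has dropped out of the argument of $f$ because $n^2=0$. Integrating over $k$, we obtain the coefficient of $a_s$:

$$\mathcal C=2C_F\mathcal P_m\frac{\Gamma(1-2\epsilon)}{\Gamma^2(1-\epsilon)}\int\limits_{\alpha+\beta\le1}\frac{d\alpha\,d\beta}{(\alpha\beta)^\epsilon}\left[\frac{(1-\epsilon)(1-2\epsilon)}\epsilon-\frac{1-\alpha-\beta}{\alpha\beta}\right]f(\bar\alpha x+\beta\bar x).\tag{3.9}$$

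For $f=1$ this is the form factor (2.4) at $s=m^2$, as it must be.

The Born kernel requires $f(x')=x/x'$. The substitution $\alpha=1-r$, $\beta=rz$ factorizes the integral, and

$$\begin{aligned}\mathcal C&=-2C_F\mathcal P_m\left[\frac1{\epsilon^2}+\Big(\frac{\bar x}\epsilon+x\Big)\int_0^1\frac{z^{-\epsilon}\,dz}{x+\bar xz}\right]\\&=2C_F\mathcal P_m\left[-\frac1{\epsilon^2}+\frac{\ln x}\epsilon+{\rm Li}_2\Big(-\frac{\bar x}x\Big)+\frac{x\ln x}{\bar x}+O(\epsilon)\right].\end{aligned}\tag{3.10}$$

The $\overline{\rm MS}$ counterterm of the operator is the evolution kernel [1] acting on $f$, which gives $-C_F(3+2\ln x)/\epsilon$. Renormalizing the coupling as well, we have

$$K_j=\Big[\rho_{\,{\rm limit}\ j}-\frac{\beta_0}\epsilon\Big]-\Big[\mathcal C-\frac{C_F(3+2\ln x)}\epsilon\Big]-\Gamma_q^{(1)}.\tag{3.11}$$

Both brackets refer to four-dimensional external states and use the same infrared regulator.

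All poles in $\epsilon$ and all dependence on $m$ cancel in Eq. (3.11). This verifies Eqs. (2.1) and (2.4) at one loop. We use ${\rm Li}_2(\bar x)+{\rm Li}_2(-\bar x/x)=-\frac12\ln^2x$ and separate the two scales, which gives our main result:

$$\boxed{K_j=\beta_0\Big(\frac53-\ln\frac{Q_j^2}{\mu_R^2}\Big)+C_F(3+2\ln x)\ln\frac{-s-i0}{\mu_F^2}+2C_FU_j-\frac1NW_j}\tag{3.12}$$

Here $Q_1^2=-\bar xu$ and $Q_2^2=-xt$. With $U_0=\frac12\ln^2x-x\ln x/\bar x-\frac76$,

$$U_1=U_0+2\ln\bar x+\Big(3+\frac ut\Big)Y+\frac{s^2}{t^2}\Omega(Y)-F_1-\frac x{2\bar x},\tag{3.13}$$

$$U_2=U_0+2\ln x+(2+\ln x)T+\Omega(T)+\frac{s^2}{2\delta_2^2}(X-T)+\frac{xu^2}{2t\delta_2},\tag{3.14}$$

$$\begin{aligned}W_1={}&2F_1-2{\rm Li}_2(1-E)+(2X+Y)(2T-Y)+2Y\ln x\\&+\frac{xsu}{\delta_1^2}\ln E-\frac u{\bar x\delta_1}+\frac x{\bar x}+\frac{\pi^2-7}3,\end{aligned}\tag{3.15}$$

$$\begin{aligned}W_2={}&-\Big(1+\frac{u^2}{t^2}\Big)F_2+2X(\ln\bar x-Y)-2{\rm Li}_2\Big(-\frac{\bar x}x\Big)-\frac{2\pi^2+7}3\\&-\frac s{\delta_2}\Big(\frac s{\delta_2}-\frac ut\Big)(X-T)-\frac{xu^2}{t\delta_2}+\frac{su}{t\delta_1}\Big(1-\frac{xt}{\delta_1}\Big)\ln E+\frac{xs^2}{t\delta_1}.\end{aligned}\tag{3.16}$$

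The kernels are regular at $\delta_1=0$ and $\delta_2=0$. At the end points they grow at most like $\ln^2x$ and $1/\bar x$, so the integrals (2.6) converge for $\Phi\sim x\bar x$.

At this order, the running coupling of Refs. [7–10] accounts for the term $-\beta_0\ln(Q_j^2/\mu_R^2)$. More precisely, the function $D$ of those papers corresponds to $D_-$, and it is used there for both helicities.

Two further checks can be made against independent results.

The first tests the subtraction, including its finite part. Without the vertex correction on the second quark line, the function $u_B$ of Ref. [15] describes $\gamma^*\to q\bar q\gamma$. For a collinear $q\bar q$ pair and photon virtuality $Q^2$ it gives the relative correction

$$2C_F\Big[-\frac{\mathcal P_m}{\epsilon^2}-\frac3{2\epsilon}\Big(\frac{\mu^2}{Q^2}\Big)^\epsilon-\frac92-{\rm Li}_2(\bar x)-\ln x\ln\frac{-m^2}{Q^2}+\frac12\ln\bar x\Big].$$

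Subtracting the second bracket of Eq. (3.11) leaves

$$C_F\Big[(3+2\ln x)\ln\frac{Q^2}{\mu^2}+\ln^2x-9+\ln\bar x-\frac{2x\ln x}{\bar x}\Big].$$

When integrated with $\Phi/x$ for symmetric $\Phi$, the last two terms are equivalent to $-x\ln x/\bar x$. This is the known correction to the photon-pion form factor [11].

The second check is the Regge limit $|u|\ll s$, where $F_1\to-Y\ln x+{\rm const}$. All dependence on $Y$ drops out of $W_1$, and the $\ln^2s$ terms cancel in $K_1+\Gamma_q^{(1)}$. The remaining coefficient of $\ln s$ is $2C_F[1/\epsilon-\ln(-u/\mu^2)]$ for every $x$. This is the one-loop trajectory of the reggeized quark [18].

## IV. CONTRIBUTION OF REAL EMISSION

We consider $pp\to\pi\gamma X$ with the transverse momentum of the pair restricted to $q_T<q_c\ll\sqrt s$. As in Ref. [7], we assume factorization with ordinary parton distributions for the direct mechanism. Both particles are isolated by smooth cones [19], with an energy profile that vanishes faster than the square of the angle. This removes the fragmentation contributions and the final-state collinear singularities.

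At fixed $x$, the eikonal currents of the two pion constituents are both proportional to $p_\pi^\mu/(p_\pi\cdot k)$. They cancel in the color singlet. The emissions that survive for $q_c\to0$ are therefore soft radiation from the incoming partons and radiation collinear to the beams.

For a colorless final state these terms are universal, and the process enters only through its Born and one-loop amplitudes [20]. Since $\Gamma_q$ has been factored out of $\hat M$, the remaining factor is that of the Drell-Yan process [21]. Through next-to-leading order, and up to terms that vanish with $q_c$,

$$\frac{d\sigma^{HT}}{dx_1dx_2dt}=\mathcal L_{12}\,\frac{d\hat\sigma}{dt}(t,u)+\mathcal L_{21}\,\frac{d\hat\sigma}{dt}(u,t),\tag{4.1}$$

$$\begin{aligned}\mathcal L_{12}={}&G_{q_1}(x_1)G_{\bar q_2}(x_2)\big[1+2a_sC_F(-L^2+3L+\pi^2-8)\big]\\&+2a_s\big[\tilde G_{q_1}(x_1)G_{\bar q_2}(x_2)+G_{q_1}(x_1)\tilde G_{\bar q_2}(x_2)\big],\end{aligned}\tag{4.2}$$

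$$\tilde G_q(x)=\int_x^1\frac{dz}z\Big\{[C_F\bar z-LP_{qq}(z)]\,G_q\Big(\frac xz\Big)+[z\bar z-LP_{qg}(z)]\,G_g\Big(\frac xz\Big)\Big\}.\tag{4.3}$$

Here $L=\ln(s/q_c^2)$, $P_{qq}=C_F[(1+z^2)/\bar z]_+$ and $P_{qg}=(z^2+\bar z^2)/2$. The $\overline{\rm MS}$ parton distributions $G$ are taken at the scale $s$. The fractions $x_1,x_2$ are fixed by the mass and rapidity of the pair, and $\mathcal L_{21}$ is $\mathcal L_{12}$ with $x_1\leftrightarrow x_2$.

The luminosities depend neither on the scattering angle nor on the pion wave function. All such dependence is contained in Eq. (2.5).

## V. RESULTS AND DISCUSSION

For a polynomial wave function the integrals (2.6) are elementary. We set $s=1$, so that $\delta_1=x-\bar\xi$ and $\delta_2=x\bar\xi-1$. The dilogarithms that depend on the angle are removed by partial integration, using

$$\partial_xF_1=-\frac{\xi(X+Y)}{1-\bar x\xi},\qquad\partial_xF_2=\frac\xi{\bar x}\Big[\frac{\ln E}{\delta_1}+\frac{X-T}{\delta_2}\Big],\qquad\partial_x{\rm Li}_2(1-E)=-\frac{\xi\ln E}{\bar x\delta_1}.\tag{5.1}$$

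At $x=0$ we have $F_1=F_2=-\Omega(Y)$ and $E=0$. The double pole in $\delta_1$ is removed by

$$\int_0^1dx\,\Phi\Big[\frac{\ln E}{\delta_1^2}-\frac1{x\bar x\delta_1}\Big]=\int_0^1dx\,\Phi'\,\frac{\ln E}{\delta_1}.\tag{5.2}$$

After polynomial division there remain angle-independent moments, $\int_0^1dx/\delta_2=\ln\xi/\bar\xi$, and four integrals that are done with the substitution $r=\bar x/x$:

$$\begin{gathered}\int_0^1dx\,\frac{\ln E}{\delta_1}=\Omega(Z),\qquad\int_0^1dx\,\frac{X+Y}{1-\bar x\xi}=-\frac{\Omega(Y)}\xi,\\ \int_0^1dx\,\frac{X-T}{\delta_2}=-\frac{\Omega(T)}{\bar\xi},\qquad\int_0^1dx\,\frac{X-T}{\delta_2^2}=-\frac{i\pi}\xi.\end{gathered}\tag{5.3}$$

Thus $k_j(\xi)=\int_0^1dx\,\Phi K_j/x$ is a polynomial of at most second degree in $\ln\xi$ and $\ln\bar\xi$, with coefficients rational in $\xi$.

Let $\langle\cdot\rangle_n$ denote the average with the weight $2\bar xC_n^{3/2}(2x-1)$, whose integral is one. For the asymptotic wave function, $\langle\ln x\rangle_0=-3/2$ and $\langle\ln\bar x\rangle_0=-1/2$, and we obtain at all angles

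$$\begin{aligned}\langle U_1\rangle_0&=\Omega(Y)+\frac32Y-\frac{11}{12},\\ \langle U_2\rangle_0&=\Big(1+\frac1{\bar\xi^2}\Big)\Omega(T)+\Big(\frac12+\frac1{\bar\xi}\Big)T+\frac1{2\xi}-\frac{17}{12},\\ \langle W_1\rangle_0&=2\Omega(T)+2\Big(\frac1{\xi^2}-1\Big)\Omega(Y)-6\xi\bar\xi\,\Omega(Z)+(8-6\xi)Z+\frac{2Y}\xi-\frac13,\\ \langle W_2\rangle_0&=\Big(1+\frac{\bar\xi^2}{\xi^2}\Big)\Omega(Y)-\frac{1+2\xi^2}{\bar\xi^2}\Omega(T)+(6\xi\bar\xi-1)\Omega(Z)+(6\xi-2)Z+\frac Y\xi-\frac{3T}{\bar\xi}-\frac{19}3.\end{aligned}\tag{5.4}$$

We first consider scattering at $90^\circ$. The quark charges cancel from the relative correction, and

$$\frac{d\hat\sigma}{d\hat\sigma_{\rm Born}}=1+a_s\frac{\sum_na_n\kappa_n}{\sum_na_n},\qquad\kappa_n={\rm Re}\,\langle K_1+K_2\rangle_n.\tag{5.5}$$

With $\lambda=\ln2$ and $\varphi(x)={\rm Re}\,F_1$, the integrands are

$$\begin{aligned}{\rm Re}(U_1+U_2)={}&2U_0-6\lambda+\tfrac52\lambda^2+2\ln\bar x+(2-\lambda)\ln x-\varphi(x)-\frac x{2\bar x}+\frac{2(X+\lambda)}{(2-x)^2}+\frac x{2(2-x)},\\ {\rm Re}(W_1+W_2)={}&2\varphi(x)+2\varphi(\bar x)+X^2-2\lambda\ln(x\bar x)+2\lambda^2-\frac{4\pi^2+14}3\\&+\frac{3x-1}{\bar x}-\frac x{2-x}-\frac{2(4-x)(X+\lambda)}{(2-x)^2}-\frac{2X}{2x-1}.\end{aligned}\tag{5.6}$$

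Their exact averages are given in Table II. The row $n=0$ agrees with Eq. (5.4). We also need $\langle\ln x\rangle_{2,4}=-43/12,\,-68/15$ and $\langle\ln\bar x\rangle_{2,4}=-1/12,\,-1/30$. For $\mu_R=\mu_F=p_T=\sqrt s/2$ and $n_f=3$ we find

$$\kappa_0=31.96,\qquad\kappa_2=47.61,\qquad\kappa_4=64.26.\tag{5.7}$$

The logarithms of $Q_j^2$ alone would give $5.52$, $20.52$ and $28.62$. Most of the difference comes from the constant $5\beta_0/3$ in Eq. (3.12).

Table III shows the result for the five wave functions of Ref. [7]. At $\alpha_s=0.2$ the correction to the hard cross section lies between about 50% and 70%. It is larger for the broad wave functions, so it widens the differences found at lowest order.

Next we consider the angle at which the Born amplitude (2.7) vanishes. For $u\bar d\to\pi^+\gamma$ this is $\xi=1/3$, a radiation zero of the kind known from $W\gamma$ production [22]. At this point $D_+$ and $D_-$ are proportional to $K_1-K_2$, evaluated at $\xi=1/3$ and $\xi=2/3$ respectively. The scale logarithms cancel in this difference. Equation (5.4) gives

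$$\begin{aligned}\langle K_1-K_2\rangle_0\big|_{\xi=1/3}&=-1.693\,\beta_0-0.382+24.61\,i,\\ \langle K_1-K_2\rangle_0\big|_{\xi=2/3}&=-0.307\,\beta_0-0.453+6.52\,i.\end{aligned}\tag{5.8}$$

For $n_f=3$, the two-body cross section at the zero is then $3.36\,\alpha_s^2$ times the Born cross section at $90^\circ$ and the same $s$. The $\beta_0$ terms alone would give $0.83\,\alpha_s^2$. The absorptive part, which a running coupling does not produce, is the dominant contribution.

Finally we ask how much of the wave function the cross section determines. The Born term contains only $I$. The $\beta_0$ term of Eq. (3.12) adds two logarithmic moments. The full correction contains much more:

*Let two symmetric polynomial wave functions, vanishing at the end points and having $I\neq0$, give the same normalized angular distribution at relative orders $\alpha_s^0$ and $\alpha_s^1$ on some interval of angles. Then they are proportional.*

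To prove this, note that the $O(a_s)$ term in the bracket of Eq. (2.5) is $2a_s(e_1t+e_2u)\,I\,R(\xi)$, where

$$R={\rm Re}\left[\frac{e_1t\,k_1(\xi)+e_2u\,k_2(\xi)}{u^2}+\frac{e_2u\,k_1(\bar\xi)+e_1t\,k_2(\bar\xi)}{t^2}\right]\tag{5.9}$$

is linear in $\Phi$. Rescale both wave functions to the same $I$. For their difference, $R$ is then a constant multiple of the Born amplitude factor $(e_1t+e_2u)(t^{-2}+u^{-2})$, and so is rational in $\xi$.

The monomials in $\ln\xi$ and $\ln\bar\xi$ are linearly independent over the rational functions, as is seen by continuing around $\xi=0$ and $\xi=1$. The coefficient of $\ln\xi\ln\bar\xi$ in $R$ must therefore vanish identically. It suffices to show that this happens only for $\Phi=0$.

By Eqs. (5.1)–(5.3), the product $\ln\xi\ln\bar\xi$ arises only from $\Omega(Z)$ and from the explicit term $2TY$ in $W_1$. Put $A(x)=\int_0^xdx'\,\Phi(x')/x'$. The coefficient of this product in $k_j$ is $-h_j/N$, where

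$$\begin{aligned}h_1&=2A(\bar\xi)+\bar\xi\,\Phi'(\bar\xi),\\ h_2&=\Big(1+\frac{\bar\xi^2}{\xi^2}\Big)[I-A(\bar\xi)]-\frac{\Phi(\bar\xi)}\xi-\bar\xi\,\Phi'(\bar\xi).\end{aligned}\tag{5.10}$$

Using $\Phi(\xi)=\Phi(\bar\xi)$, we find that its coefficient in $R$ is $[e_1g(\xi)+e_2g(\bar\xi)]/N$, with

$$g(\xi)=-\frac{\Phi'(\xi)}{\bar\xi}-\frac{\Phi(\xi)}{\xi\bar\xi}+\frac{2\xi}{\bar\xi^2}A(\bar\xi)+\Big(\frac1\xi+\frac\xi{\bar\xi^2}\Big)[I-A(\xi)].\tag{5.11}$$

A nonzero symmetric $\Phi$ has even degree $d\ge2$ and begins as $C(x^d-\frac d2x^{d-1}+\dots)$ with $C\ne0$. Expanding the rational function (5.11) at infinity gives

$$e_1g(\xi)+e_2g(\bar\xi)=(e_1+e_2)\,C\Big(d+1+\frac2d+\frac2{d-1}\Big)\xi^{d-2}+O(\xi^{d-3}).\tag{5.12}$$

Since $e_1+e_2=1/3$, this does not vanish. The statement is proved.

In the hadronic cross section (4.1) the two orientations of the incoming quarks are added. At large $\xi$ the factor $e_1t+e_2u$ changes sign under $\xi\to\bar\xi$, while the leading term of Eq. (5.12) does not. The leading coefficient is therefore proportional to $(e_1^2-e_2^2)(\mathcal L_{12}-\mathcal L_{21})$. The same conclusion thus holds in proton-proton collisions at any pair rapidity for which the two luminosities differ.

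## VI. CONCLUDING REMARKS

We have obtained the full one-loop amplitude of the high twist subprocess $q_1\bar q_2\to\pi^\pm\gamma$, Eqs. (3.12)–(3.16), and with it the next-to-leading order cross section (4.1). The correction is large and depends on the wave function. It also fills the radiation zero. At this order the angular distribution fixes every coefficient of a finite Gegenbauer expansion, whereas the Born cross section fixes only their sum. This gives a precise form to the proposal of Ref. [7].

The derivation used only flavor, color and helicity, so the same kernels apply to charged kaons and to longitudinally polarized $\rho^\pm$ mesons. With the continuation stated below Eq. (3.2), they also give the virtual correction to direct photoproduction, $\gamma q\to\pi^\pm q'$.

The result has the following limits. Equation (4.1) assumes hadronic factorization and describes isolated pairs at small $q_T$. The spectrum of non-isolated pions would also require hard real emission and the fragmentation of quark pairs. Twist-three wave functions are not included. The quoted numbers are values of the closed formulae for the subprocess, and we have not folded them with parton distributions. The uniqueness statement is proved for polynomial wave functions and does not address the experimental accuracy needed to extract high moments.

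## Tables

**Table I.** The variables of Eqs. (3.4) and (3.5) in the two collinear limits.

| | $s_{12}$ | $s_{13}$ | $s_{14}$ | $s_{15}$ | $s_{23}$ | $s_{24}$ | $s_{34}$ | $s_{45}$ |
|---|---|---|---|---|---|---|---|---|
| Limit 1 | $\bar xt$ | $s$ | $xt$ | $u$ | $\bar xu$ | $m^2$ | $xu$ | $xs$ |
| Limit 2 | $\bar xt$ | $m^2$ | $\bar xu$ | $\bar xs$ | $xt$ | $s$ | $xu$ | $t$ |

| | $\chi$ | $\eta$ | $\zeta$ | $w$ | $\omega$ | $v$ | $\Delta$ | $\Delta'$ |
|---|---|---|---|---|---|---|---|---|
| Limit 1 | $0$ | $-s/t$ | $1$ | $0$ | $u$ | $-xu$ | $-xu$ | $\delta_1$ |
| Limit 2 | $0$ | $0$ | $-u/t$ | $s$ | $-xs$ | $-xu$ | $\delta_2$ | $-\delta_1$ |

**Table II.** Gegenbauer moments of the kernels at $90^\circ$, with $\lambda=\ln2$.

| $n$ | ${\rm Re}\langle U_1+U_2\rangle_n$ | ${\rm Re}\langle W_1+W_2\rangle_n$ |
|---|---|---|
| 0 | $-\frac43-4\lambda+3\lambda^2=-2.665$ | $-\frac{20}3+2\lambda^2-\frac{\pi^2}2=-10.641$ |
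| 2 | $\frac{4667}{36}-\frac{1087}3\lambda+263\lambda^2=4.848$ | $-\frac{575}3+600\lambda-428\lambda^2-\frac{7\pi^2}4=1.316$ |
| 4 | $\frac{2251418}{225}-\frac{865243}{30}\lambda+20807\lambda^2=11.730$ | $-\frac{53297}3+51282\lambda-36986\lambda^2-\frac{\pi^2}{16}=9.655$ |

**Table III.** The Born cross section relative to the asymptotic one, and the one-loop factor (5.5), at $90^\circ$ with $\mu_R=\mu_F=p_T$ and $n_f=3$. The coefficients $a_n$ listed in Ref. [7] are used as values at $\mu_F$, without evolution.

| Wave function | $a_2$ | $a_4$ | Born ratio | One-loop factor |
|---|---|---|---|---|
| asymptotic | 0 | 0 | 1 | $1+2.54\,\alpha_s$ |
| CLEO | 0.19 | −0.14 | 1.10 | $1+2.43\,\alpha_s$ |
| CZ | 2/3 | 0 | 2.78 | $1+3.04\,\alpha_s$ |
| $P_2$ | 0.788 | 0 | 3.20 | $1+3.09\,\alpha_s$ |
| $P_3$ | 0.7584 | 0.3942 | 4.63 | $1+3.45\,\alpha_s$ |
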